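# The 2-summing property in dimension three and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** A complex Banach space of dimension at least three has the 2-summing property if and only if it is isometric to $\ell_1^3$ or $\ell_\infty^3$. In particular, no space of dimension four or more has the property, as Arias, Figiel, Johnson and Schechtman suspected. The proof uses only operators of rank two. Together with a short argument for real scalars, it shows that over either field the 2-summing property can be tested on operators into $\ell_2^2$.

## 0. Introduction

A Banach space $X$ has the *2-summing property* if $\pi_2(T)=\|T\|$ for every operator $T$ from $X$ into a Hilbert space. It has the *2-dimensional 2-summing property* if this holds for operators into $\ell_2^2$. Arias, Figiel, Johnson and Schechtman [AFJS] proved that $\mathbb R$ and $\ell_\infty^2$ are the only real spaces with the 2-summing property. Over $\mathbb C$ they found a continuum of two-dimensional examples, as well as $\ell_1^3$ and $\ell_\infty^3$, and they bounded the dimension by means of Dvoretzky's theorem. They left three questions open. Is three the largest possible dimension? Are there other three-dimensional examples? Does the 2-dimensional property imply the full one?

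The 2-summing property is equivalent to property (P) of Bagchi and Misra [BM]. It is also a necessary condition for $X$ to have a unique operator space structure, a question raised by Paulsen [Pa]. Uniqueness forces $\dim X\le2$ [Pi, Chapter 3], and Ray [R2] has recently found uncountably many spaces for which it holds. But the 2-summing property is strictly weaker, even in dimension two [GMMR2], so these results do not bound its dimension. Particular families of spaces are treated in [R1] and [GMMR1]. As far as we know, the three questions have remained open.

We answer all three. Theorem 4.1 says that **a complex space of dimension at least three with the 2-dimensional 2-summing property is isometric to $\ell_1^3$ or $\ell_\infty^3$**. Theorem 3.1 says that there is no such real space. In complex dimension two there is no finite list, and we add nothing to the criterion in [AFJS, Corollary 2.7.a].

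As in [AFJS], we start from the fact that a Pietsch measure makes every point of norm attainment unimodular. In section 2 we fix two functionals and study the convex set of moments of measures on which both are unimodular. Section 3 treats the real case. In section 4 we analyse a minimal face of the moment set, and show that $X$ or $X^*$ contains many pairs of vectors with three common norming functionals. We then show that only $\ell_\infty^3$ contains so many such pairs. Two computations are left to the appendix.

## 1. Preliminaries

We use the following results of [AFJS].

- **(A)** A space with the 2-dimensional 2-summing property is finite dimensional, and its dual has the same property (Proposition 2.1).
- **(B)** Complex $\ell_1^3$ and $\ell_\infty^3$ have the 2-summing property (Theorem 4.2).
- **(C)** If a real space $X$ has the 2-dimensional 2-summing property, then no nonzero operator $\ell_2^2\to X$ attains its norm at three pairwise independent vectors (Corollary 3.2(b)).

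Outside section 3, scalars and spans are complex, and a *plane* is a two-dimensional complex subspace. Dimensions of convex sets are real, boundaries are relative, and faces need not be exposed. We write $\operatorname{ri}F$ for the relative interior of $F$ and $\operatorname{dir}F$ for the real span of $F-F$. For a unit vector $y$, let $F(y)$ be the face of the unit ball $B_X$ with $y\in\operatorname{ri}F(y)$. The unit circle is $\mathbb T$.

The convexity we need is standard [Ro]. A probability measure whose barycenter lies in a face is carried by that face. Extreme points are limits of exposed points. A convex function is differentiable on a dense $G_\delta$.

The points $p$ at which a Euclidean ball touches a convex body from inside are dense in its boundary, and the outer unit normal $e$ at such a point is unique. Let $r$ be the radius of the ball. If a convex function $\phi$ is at most one on the body and has gradient $\nabla\neq0$ at $p$, then testing its linearization on the ball gives
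$$1-\phi(p)\ge r(|\nabla|-\langle \nabla,e\rangle)\ge \frac r{2|\nabla|}\operatorname{dist}(\nabla,\mathbb Re)^2.\tag{1.1}$$

A *form* on $X^*$ means a nonnegative Hermitian form. We put $Q(f)=Q(f,f)$ and define $Qf\in X$ by $g(Qf)=Q(g,f)$. The vectors $Qf$ make up the *range* of $Q$. The form is *admissible* if $Q\le1$ on $B_{X^*}$, and $f\in B_{X^*}$ is then a *contact point* if $Q(f)=1$.

Suppose that $X$ has the 2-dimensional 2-summing property and $Q$ is admissible of rank at most two. By (A) and Pietsch's theorem [T-J], there is a probability $\nu$ on $B_X$ with
$$Q(g)\le\int|g|^2\,d\nu\qquad(g\in X^*).\tag{1.2}$$
If $f$ is a contact point, then $|f|=1$ almost everywhere. The difference of the two sides of (1.2) is a form vanishing at $f$, so
$$Qf=\int\overline{f(x)}\,x\,d\nu(x).\tag{1.3}$$
Multiplying each $x$ by a unimodular scalar, we may arrange that one given contact point $f$ equals one almost everywhere. Then $\nu$ has barycenter $Qf$ and is carried by $F(Qf)$.

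## 2. General results

Throughout this section $X$ is a complex space of dimension $n\ge3$ with the 2-dimensional 2-summing property. By (A), every result also applies with $X$ and $X^*$ interchanged.

A *pair* in $X^*$ consists of two independent norm one functionals $f_0,f_1$. Put
$$E=E(f_0,f_1)=\{x\in B_X: f_0(x)=1,\ |f_1(x)|=1\},\qquad \omega=f_1|_E,$$
$$m(x)=(x,\overline{\omega(x)}x),\qquad M=\operatorname{conv}m(E),\qquad Z=\ker f_0\cap\ker f_1.$$
Interchanging $f_0$ and $f_1$ only interchanges the coordinates of $M$. A probability $\nu$ on $E$ *represents* the point $\int m\,d\nu$. For a face $N$ of $M$, let $E_N=m^{-1}(N)$.

The *values* of the pair, of $N$, or of $\nu$ are the values of $\omega$ on $E$, on $E_N$, or on the support of $\nu$. A pair is *rich* if it has at least three values. If $N$ has at least three values, then each point of $\operatorname{ri}N$ has a representing measure with at least three values.

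The level sets of $\omega$ are called *fibres*. They are convex, and $m$ is affine on each of them. Hence a measure with at most two values represents a point
$$\lambda m(x_1)+(1-\lambda)m(x_2),\qquad x_1,x_2\in E,\quad 0\le\lambda\le1.$$
We call these *chord points*. They form a compact set.

Call $y=(y_0,y_1)\in X\times X$ *compatible* if $f_0(y_0)=f_1(y_1)=1$ and $f_1(y_0)=\overline{f_0(y_1)}$. We denote the last number by $\beta=\beta(y)$. All points of $M$ are compatible. If $y$ is compatible and $|\beta|<1$, there is exactly one rank two form with $Q_yf_j=y_j$ for $j=0,1$, namely
$$Q_y(f)=|f(y_0)|^2+|f(z_0)|^2=|f(y_1)|^2+|f(z_1)|^2,\tag{2.1}$$
where
$$z_0=\frac{y_1-\bar\beta y_0}{\sqrt{1-|\beta|^2}}\in\ker f_0,\qquad z_1=\frac{y_0-\beta y_1}{\sqrt{1-|\beta|^2}}\in\ker f_1.$$
If $\nu$ represents $y$ and $\pi$ is the orthogonal projection of $L_2(\nu)$ onto $\operatorname{span}\{1,\omega\}$, then
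$$Q_y(f)=\|\pi f\|_2^2.\tag{2.2}$$

Part (b) of the first lemma is a complex counterpart of (C).

**Lemma 2.1.** *(a) A compatible $y$ with $|\beta|<1$ belongs to $M$ if and only if $Q_y$ is admissible.*

*(b) Let $Q$ be admissible of rank two, with contact points $f_0,f_1,f_2$ which are pairwise independent on its range $Y$. Then $y=(Qf_0,Qf_1)$ lies in a face of $M$ with exactly two values. Moreover, $Y$ is spanned by a rich pair $x_1,x_2$ in $X$ with $|f_j(x_k)|=1$ for all $j,k$.*

**Proof:** Part (a) follows from (2.2) and (1.3).

For (b), note that $Q=Q_y$, and write $f_2=af_0+bf_1$ on $Y$, where $ab\ne0$. If $\nu$ represents $y$, then $\pi f_2=a+b\omega$ has norm one. Since $|f_2|\le1$, it follows that $f_2=a+b\omega$ and $|f_2|=1$ almost everywhere. So every such $\nu$ has exactly two values. Write $y=\lambda m(x_1)+(1-\lambda)m(x_2)$. Then $x_1,x_2$ span $Y$, each $f_j$ is unimodular on them, and the three ratios $f_j(x_2)/f_j(x_1)$ are distinct. ∎

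**Lemma 2.2.** *Let $N$ be a face of $M$ with exactly two values, and let $x_2\in E_N$. Then $B_X$ contains no disc $\{x_2+\zeta v:|\zeta|\le1\}$ with $v\ne0$.*

**Proof:** Suppose it does. Then $|f(x_2)|+|f(v)|\le1$ on $B_{X^*}$, and in particular $v\in Z$. Let $x$ be any point in the other fibre of $E_N$. For $|\zeta|\le1/3$ and $f\in B_{X^*}$,
$$\tfrac12|f(x+\zeta v)|^2+\tfrac12|f(x_2)|^2\le\tfrac12(1+|f(v)|)+\tfrac12(1-|f(v)|)=1.$$
The left side is $Q_{y(\zeta)}(f)$, where
$$y(\zeta)=\tfrac12m(x)+\tfrac12m(x_2)+\tfrac\zeta2(v,\overline{\omega(x)}v).$$
So $y(\pm\zeta)\in M$. Their midpoint lies in $N$, hence $y(\zeta)\in N$. Thus $y(\zeta)$ is a chord point with the same two values, and solving for its two vectors gives $x+\zeta v\in E_N$. Iteration makes $E_N$ unbounded, which is absurd. ∎

Call a unit vector $y$ *regular* if $F(y)$ spans $X$. In the estimates below, $c$ and $C$ are positive constants independent of $f\in B_{X^*}$.

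**Lemma 2.3.** *A unit vector $y$ with norming functional $f_0$ is regular if and only if*
$$1-|f(y)|^2\ge c\operatorname{dist}(f,\mathbb Cf_0)^2\qquad(f\in B_{X^*}).$$
*Regular vectors exist.*

**Proof:** A regular $y$ is a convex combination $\sum\lambda_ix_i$ of spanning vectors in $F(y)$, with all $\lambda_i>0$. The inequality follows from $1-|f(y)|^2\ge\sum\lambda_i|f(x_i)-f(y)|^2$.

Conversely, the inequality makes $|f(y)|^2+|f(z)|^2$ admissible for all small $z\in\ker f_0$. By (1.2), a functional which vanishes on $F(y)$ vanishes at $y$ and at each such $z$, so it is zero.

Finally, (1.1) gives the inequality wherever a Euclidean ball touches $B_X$ from inside. ∎

**Proposition 2.4.** *Let $y\in M$ with $|\beta|<1$ and $y_0,y_1$ regular. Suppose that*
$$1-Q_y(f)\ge c\min_{j=0,1}\,(1-|f(y_j)|^2)\qquad(f\in B_{X^*}).\tag{2.3}$$
*Then $M$ contains every compatible point of $F(y_0)\times F(y_1)$ sufficiently close to $y$. Condition (2.3) holds whenever $y$ has a representing measure with at least three values.*

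**Proof:** Let $y'$ be such a point, and fix $\eta>0$. By symmetry, consider those $f$ for which the minimum in (2.3) is $d=1-|f(y_0)|^2$. If $y'$ is close to $y$, then $y_0'\in(1-\eta)y_0+\eta F(y_0)$, so $1-|f(y'_0)|^2\ge(1-\eta)d$. Since $z_0,z_0'\in\ker f_0$, Lemma 2.3 also gives $|f(z_0')|^2\le|f(z_0)|^2+\eta d$. Hence $1-Q_{y'}(f)\ge(c-2\eta)d$, and Lemma 2.1(a) applies.

Now let $\nu$ represent $y$ and have at least three values. Write $\pi f=a+b\omega$ and
$$\delta=1-Q_y(f)=\int(1-|f|^2)\,d\nu+\|f-\pi f\|_2^2.$$
We may assume $\delta\le1/2$, so that $\max(|a|,|b|)\ge1/3$. The function
$$|\pi f|^2-1=|a|^2+|b|^2-1+2\operatorname{Re}(\bar ab\omega)$$
has $L_1(\nu)$ norm at most $3\sqrt\delta$. Since $1,\operatorname{Re}\omega,\operatorname{Im}\omega$ are independent in $L_1(\nu)$, we get $|ab|\le C\sqrt\delta$. Therefore
$$\min_j(1-|f(y_j)|^2)=\delta+(1-|\beta|^2)\min(|a|,|b|)^2\le C\delta.\qquad∎$$

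Call a face $N$ of $M$ *good* if it has at least three values and $y_0,y_1$ are regular for $y\in\operatorname{ri}N$. The faces $F(y_j)$ do not depend on the choice of this $y$.

**Proposition 2.5.** *For some pair in $X^*$, the set $M$ has a good face.*

**Proof:** For a regular $b$ with norming functional $f_0$, put $H=\ker f_0$ and $U=\operatorname{dir}F(b)$. By Lemma 2.3,
$$q(z)=\sup\left\{\frac{|f(z)|}{(1-|f(b)|^2)^{1/2}}:f\in B_{X^*}\setminus\mathbb Tf_0\right\}$$
is a norm on $H$. The form $|f(b)|^2+|f(z)|^2$ is admissible exactly when $q(z)\le1$.

*Case 1: some regular $b$ has $\dim U\le2n-4$.* The cone $\mathbb TU$ is then closed and nowhere dense in $H$. Choose $z\notin\mathbb TU$ at which a Euclidean ball touches the unit ball of $q$ from inside. Let $Q(f)=|f(b)|^2+|f(z)|^2$, and take $\nu$ on $F(b)$ as in (1.2). Since $|f(z)|\le\|f-f(b)\|_2$ for all $f$, there is $\varphi\in L_2(\nu)$ with
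$$\|\varphi\|_2\le1,\qquad z=\int\varphi(x)(x-b)\,d\nu(x).$$
By the choice of $z$, the function $\varphi$ is not a scalar multiple of a real function.

Take a convergent sequence $g_k\to f_1$ which realizes $q(z)=1$, with $g_k(b)\ge0$. The functions
$$\varphi_k=\frac{g_k-g_k(b)}{(1-g_k(b)^2)^{1/2}}$$
have mean zero and norm at most one, and $|\int\varphi\varphi_k\,d\nu|\to1$. So a subsequence converges in $L_2(\nu)$ to a unimodular multiple of $\bar\varphi$.

If $f_1=f_0$, then $\operatorname{Re}\varphi_k\le(1-g_k(b))^{1/2}\to0$. The limit is then purely imaginary, which is impossible. Thus $f_1$ is a second contact point and $\bar\varphi$ is a multiple of $f_1-f_1(b)$. A two-valued function of mean zero is a multiple of a real function. Hence $\nu$, which represents $y=(b,Qf_1)$, has at least three values.

It remains to see that $y_1$ is regular. Apply (1.1) at $z$ to the functionals $(1-|f(b)|^2)^{-1/2}\operatorname{Re}f|_H$, with $f(z)\ge0$. This gives
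$$1-Q(f)\ge c\operatorname{dist}(f,\operatorname{span}\{f_0,f_1\})^2.$$
Now $1-|f(y_1)|^2=1-Q(f)+|f(z_1)|^2$ and $Z+\mathbb Cz_1=\ker f_1$, so Lemma 2.3 applies. The smallest face containing $y$ is good.

*Case 2: every regular $b$ has $\dim U\ge2n-3$.* Fix a regular $b$. As $n\ge3$, there is $z_*\in U\cap iU$ with $q(z_*)=1$. Consider
$$K=\{(y_0,z)\in F(b)\times H:\ |f(y_0)|^2+|f(z)|^2\text{ is admissible}\}.$$
This is a convex body in $(b+U)\times H$, and $(b,z_*)\in\partial K$. Since $F(b)$ contains a disc about $b$ in the direction $z_*$, we have $|f(z_*)|\le C(1-|f(b)|)$. Together with Lemma 2.3, this gives $\kappa>0$ such that, for all $(y_0,z)$ near $(b,z_*)$,
$$1-|f(y_0)|^2\le\kappa\quad\Longrightarrow\quad|f(z)|^2\le\tfrac12(1-|f(y_0)|^2).\tag{2.4}$$

Choose such a point $(y_0,z)\in\partial K$ at which a Euclidean ball touches $K$ from inside, and let $Q$ be its form. By (2.4) and compactness, $Q$ has a contact point $f_1$ with $|f_1(z)|^2\ge\kappa$; otherwise $(y_0,z)$ would be interior to $K$. If $z$ is close enough to $z_*$, then $f_1(z_*)\ne0$. Put $y=(y_0,Qf_1)\in M$ and $\delta=1-Q(f)$.

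We claim that
$$1-|f(y_0)|^2>\kappa\quad\Longrightarrow\quad\operatorname{dist}(f,\mathbb Cf_1)^2\le C\delta.\tag{2.5}$$
We may assume $\delta\le\kappa/2$, so that $|f(z)|^2\ge\kappa/2$. Apply (1.1) to $|f(y_0)|^2+|f(z)|^2$ as a function on $K$. For some real $s$ we get
$$\overline{f(z)}f|_H=s\overline{f_1(z)}f_1|_H+O(\sqrt\delta),\qquad \overline{f(y_0)}f(z_*)=s\overline{f_1(y_0)}f_1(z_*)+O(\sqrt\delta).$$
Put $\sigma=f(z)/f_1(z)$. The first relation gives $s=|\sigma|^2+O(\sqrt\delta)$ and $f|_H=\sigma f_1|_H+O(\sqrt\delta)$. The second then gives $f(y_0)=\sigma f_1(y_0)+O(\sqrt\delta)$, which proves (2.5).

Since $1-|f(y_1)|^2=\delta+|f(z_1)|^2$, statements (2.4) and (2.5) imply (2.3). They also show that $y_1$ is regular, because $|f(y_1)|<1$ on the compact set where $1-|f(y_0)|^2\le\kappa$. By Proposition 2.4, the smallest face $N$ containing $y$ contains all nearby compatible points of $F(y_0)\times F(y_1)$.

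Suppose $N$ had only two values. Then $\beta(N)$ would be a segment. As $f_1(z_*)\ne0$, this forces $\dim f_0(F(y_1))\le1$. But $\dim F(y_1)\ge2n-3$, so $Z\subset\operatorname{dir}F(y_1)$. Thus $(y_0,y_1+v)\in N$ for all small $v\in Z$. If $y=\lambda m(x_1)+(1-\lambda)m(x_2)$ with values $\omega_1,\omega_2$, then the second vector of this new chord point is
$$x_2+\frac v{(1-\lambda)(\bar\omega_2-\bar\omega_1)}.$$
This contradicts Lemma 2.2. So $N$ is good. ∎

**Lemma 2.6.** *Let $n=3$, and let $F$ be a two-dimensional face of $B_X$ which spans $X$. Let $\nu$ be a probability on $F\cap E$ with at least three values, and let $0\neq z\in Z$. Then there are $g_k\in B_{X^*}$ with $g_k(z)\ne0$ and*
$$\int(1-|g_k|^2)\,d\nu=o(|g_k(z)|^2).$$

**Proof:** Otherwise $Q(g)=\int|g|^2d\nu+\delta|g(z)|^2$ is admissible for some $\delta>0$. Any three non-collinear points of $F$ form a basis of $X$, so some $h\in X^*$ equals $\bar f_1$ on $F$. The functions $1,\omega,\bar\omega$ are independent in $L_2(\nu)$. Hence $h(z)\ne0$ and $Q(h)>1$.

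Compose $Q$ with the $Q$-orthogonal projection onto $\operatorname{span}\{f_0,h\}$. The result $Q'$ is admissible of rank two, has $f_0$ as a contact point, and satisfies $Q'f_0=Qf_0\in F$. By (1.2), $Q(h)=Q'(h)\le\max_F|h|^2\le1$, a contradiction. ∎

## 3. The real case

**Theorem 3.1.** *A real space with the 2-dimensional 2-summing property has dimension at most two.*

**Proof:** Suppose the space has a three-dimensional subspace, and identify this with $\mathbb R^3$. For $p\in S^2$, consider the ellipse of maximal area in the unit ball of $p^\perp$. It is unique and depends continuously on $p$. By John's theorem and (C), it touches the unit sphere along exactly two lines, which are orthogonal for the inner product of the ellipse.

Limits of contact points are contact points, so this unordered pair of lines depends continuously on $p$. Since $S^2$ is simply connected, one of the lines can be selected and oriented continuously. This gives a nowhere vanishing tangent vector field on $S^2$, which is impossible. ∎

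This use of the hairy ball theorem is of a classical kind, going back to the work of Auerbach, Mazur and Ulam on Banach's isometric problem.

## 4. The complex case

**Theorem 4.1.** *For a complex Banach space $X$ of dimension at least three, the following are equivalent.*

1. *$X$ has the 2-dimensional 2-summing property.*
2. *$X$ has the 2-summing property.*
3. *$X$ is isometric to $\ell_1^3$ or $\ell_\infty^3$.*

By (B), only $(1)\Rightarrow(3)$ needs proof, so we keep the assumptions of section 2. Say that a space *has many rich pairs* if the planes spanned by its rich pairs form a set with nonempty interior in the Grassmannian. By (A), the theorem follows from two propositions.

**Proposition 4.2.** *$X$ or $X^*$ has many rich pairs.*

**Proposition 4.3.** *If $X^*$ has many rich pairs, then $X$ is isometric to $\ell_1^3$.*

For a good face $N$, put $F_j=F(y_j)$ with $y\in\operatorname{ri}N$, and let $P$ be the set of compatible points of $F_0\times F_1$. Then $N\subset P$, and by Proposition 2.4 the two sets have the same affine hull. A subscript $\beta$ denotes the slice on which $\beta(y)=\beta$. We begin with two sources of rich pairs.

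**Lemma 4.4.** *Let $\beta$ be an interior point of $\operatorname{conv}\omega(E)\subset\mathbb C$. If some extreme point of $M_\beta$ is not a chord point, then $X^*$ has many rich pairs.*

**Proof:** Suppose that the planes containing no rich pair are dense. It suffices to show that every exposed point $y$ of $M_\beta$ is a chord point. Let $y$ be exposed by $\ell(y)=\operatorname{Re}(h_0(y_0)+h_1(y_1))$.

For small $\varepsilon>0$, choose $g_j=f_j+\varepsilon h_j+o(\varepsilon)$ spanning a plane with no rich pair. For complex $\tau$ with $|\tau|\le1/2$, put
$$A_\tau=|g_0|^2+|g_1|^2+2\operatorname{Re}(\tau g_1\bar g_0),\qquad \psi(\tau)=\max_{B_X}A_\tau-2\operatorname{Re}(\tau\beta).$$
When $\varepsilon=0$ we have $\psi(0)=2$ and $\psi(\tau)\ge2+c|\tau|$. Hence minimizers $\tau_\varepsilon$ of $\psi$ tend to zero.

Since $0\in\partial\psi(\tau_\varepsilon)$, there is a probability $\nu_\varepsilon$ on the set where $A_{\tau_\varepsilon}$ is maximal such that $\int g_1\bar g_0\,d\nu_\varepsilon=\beta$. By Lemma 2.1(b) for $X^*$, the ratio $[g_0:g_1]$ takes at most two values on that set. Testing $A_{\tau_\varepsilon}$ against a measure representing $y$ gives
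$$2+2\varepsilon\ell(y)+o(\varepsilon)\le\psi(\tau_\varepsilon)=\int(|g_0|^2+|g_1|^2)\,d\nu_\varepsilon\le2+2\varepsilon\int\operatorname{Re}(h_0\bar f_0+h_1\bar f_1)\,d\nu_\varepsilon+o(\varepsilon).$$
So a weak limit of the $\nu_\varepsilon$ is carried by $\mathbb TE$. Rotated onto $E$, it has at most two values and represents a point of $M_\beta$ at which $\ell\ge\ell(y)$. That point is $y$. ∎

**Lemma 4.5.** *Let $N$ be a good face with $\dim F_0=\dim F_1=2n-2$. If $M\ne P$, then $X$ has many rich pairs. The condition $M\ne P$ holds if some fibre contains two points.*

**Proof:** If $x\ne x'$ have the same value $\omega$, then $(x,\bar\omega x')\in P\setminus M$.

Now $M\subset P$ are convex bodies in the affine space of all compatible points. If they differ, then $\partial M$ meets $\operatorname{ri}P$. Let $y$ be any point of this intersection.

Since $y_j\in\operatorname{ri}F_j$, we have $1-|f(y_j)|\ge c\|f|_{\ker f_j}\|$. By (2.1), inequality (2.3) therefore holds near $\mathbb Tf_0\cup\mathbb Tf_1$. By Proposition 2.4 it cannot hold on all of $B_{X^*}$, so $Q_y$ has a further contact point $f_2$. As $f_j$ is the only functional norming $y_j$, the three contact points are pairwise independent on $Y=\operatorname{span}\{y_0,y_1\}$. By Lemma 2.1(b), $Y$ is spanned by a rich pair.

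Choose $y$ so that $M$ has a unique supporting hyperplane there. Nearby compatible points are parametrized by their plane $Y'$ and the number $\beta'$. If $f_2=af_0+bf_1$ on $Y$, then for $y'$ with plane $Y$,
$$Q_{y'}(f_2)=|a|^2+|b|^2+2\operatorname{Re}(\bar ab\beta'),\qquad ab\ne0.$$
The smooth constraint $Q_{y'}(f_2)\le1$ holds on $M$ near $y$, so it defines the supporting hyperplane. Hence, with $Y$ fixed, a short segment of values $\beta'$ leads from the interior of $M$ to its exterior, while staying in $\operatorname{ri}P$. The same segment does so for every plane $Y'$ near $Y$. Each such $Y'$ therefore comes from a point of $\partial M\cap\operatorname{ri}P$. ∎

**Proof of Proposition 4.2:** Take a pair as in Proposition 2.5, and a good face $N$ of least dimension. Let $\Pi$ be the interior of $\operatorname{conv}\omega(E_N)$, and put $V_j=Z\cap\operatorname{dir}F_j$. For $\beta\in\Pi$, the set $P_\beta$ is a product $F_{0,\beta}\times F_{1,\beta}$ of slices. Both $P_\beta$ and $N_\beta$ have direction space $V_0\times V_1$.

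If $N$ has finitely many values, choose $\beta\in\Pi$ on no segment joining two of them. Then Lemma 4.4 applies to any extreme point of $N_\beta$. So assume that $N$ has infinitely many values.

*Step 1: every boundary point of $N_\beta$ is a chord point.* We first observe:

$(*)$ If $N'$ is a proper face of $N$ and $\operatorname{span}E_{N'}$ contains $V_0$ or $V_1$, then $N'$ has at most two values.

Indeed, suppose that $N'$ has three values and that the span contains $V_1$. Let $g\in X^*$ vanish on $E_{N'}$. On $F_1$ it is a real-affine function of $f_0$ which vanishes at three non-collinear points. So $g=0$ on $F_1$, and hence $g=0$. Thus $E_{N'}$ spans $X$ and $N'$ is good, contrary to minimality.

Let $y\in\partial N_\beta$. If $y\in\operatorname{ri}P_\beta$, then $y_0$ and $y_1$ are regular. By minimality the smallest face containing $y$ has two values, so $y$ is a chord point. Limits of such points are chord points too.

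Near any remaining $y$, the sets $N_\beta$ and $P_\beta$ coincide. Then, say, $y_0\in\partial F_{0,\beta}$. The points $(y_0,y_1')$ with $y_1'\in F_{1,\beta}$ near $y_1$ form a convex subset of $\partial N$. It lies in a proper face, to which $(*)$ applies.

*Step 2: suppose that $V_0$ or $V_1$ does not span $Z$.* Say $V_0$ does not. Take a functional which vanishes on $V_0$ but not on $Z$. On $F_0$ it equals $a+bf_1+c\bar f_1$, and $c\neq0$ because $F_0$ spans $X$. So some $h\in X^*$ equals $\bar f_1$ on $F_0$.

On $N$ we have $h(y_1)=\int\bar\omega^2d\nu$. The functions $1,\omega,\bar\omega,\omega^2,\bar\omega^2$ are independent on $E_N$, so $y\mapsto h(y_1)$ maps $N_\beta$ onto a two-dimensional set. At chord points,
$$h(y_1)-\bar\beta^2=(1-|\beta|^2)\bar d^{\,2},$$
where $d\in\mathbb T$ is the direction of the segment joining the two values. By Step 1, $\partial N_\beta$ is mapped into a circle.

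It follows that the map is injective on $N_\beta$, since otherwise the boundary would cover the whole image. So $V_0=0$, $\dim F_0=2$ and $n=3$. It also follows that the image is the full disc, so every direction $d$ occurs. Thus for each $\omega\in\mathbb T$, the set $E_N$ contains a vector $x_\omega$ on which $(f_0,f_1,h)$ equals $(1,\omega,\bar\omega)$.

Apply Lemma 2.6 to Haar measure on this circle. We get $g_k=a_kf_0+b_kf_1+c_kh$ in $B_{X^*}$, with $c_k\ne0$, such that the nonnegative function $1-|g_k(x_\omega)|^2$ has mean $o(|c_k|^2)$. Its Fourier coefficients are bounded by its mean, so
$$|b_k\bar c_k|+|b_k\bar a_k+a_k\bar c_k|=o(|c_k|^2).$$
Hence $b_k=o(|c_k|)$, then $a_k\to0$, and finally $|c_k|\to1$. Therefore $\|h\|=1$.

Now consider the pair $(f_1,h)$. Each of the curves $\bar\omega x_\omega$ and $\omega x_\omega$ has a four-dimensional affine hull. The parameters $\omega$ and $-\omega$ give distinct points of one fibre. So Lemma 4.5 applies to the whole moment set of this pair.

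*Step 3: if $V_0$ and $V_1$ both span $Z$, then $V_0=V_1=Z$.* Suppose that $V_0\neq Z$. Choose $t\in X^*$ which is real on $V_0$ and nonzero on $Z$. After subtracting a combination of $f_0$ and $f_1$, we may assume that $t$ is real on $F_0$. Then $t(V_0)=\mathbb R$, and $t(V_1)$ is either a real line or $\mathbb C$.

Suppose first that $t(V_1)$ is a line. Choose $\zeta\in\mathbb T$ with $\operatorname{Re}(\zeta t)=0$ on $V_1$, and write $\omega=\zeta e^{i\theta}$. Then $t\cos\theta$ agrees on $E_N$ with a trigonometric polynomial of degree at most one. Fix $\beta\in\Pi$ with $\operatorname{Re}(\bar\zeta\beta)\ne0$. The two moments $\int t(1\mp\sin\theta)\,d\nu$ map $N_\beta$ onto a convex body in $\mathbb R^2$. By Step 1 and Lemma 5.1, its boundary lies in a hyperbola or in two lines. This is impossible.

So $t(V_1)=\mathbb C$. Put $S=\{(\omega(x),t(x)):x\in E_N\}\subset\mathbb T\times\mathbb R$. The map $y\mapsto(\beta,t(y_0),t(y_1))$ takes $N$ onto the five-dimensional body
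$$\widetilde N=\operatorname{conv}\{(\omega,t,t\bar\omega):(\omega,t)\in S\}.$$
Let $\Omega\subset\mathbb C\times\mathbb R\times\mathbb C$ be the open set where $\beta\in\Pi$ and $\chi:=t(y_1)-\bar\beta t(y_0)\ne0$. For a measure with atoms $(\omega_1,t_1),(\omega_2,t_2)$ and weights $\lambda,1-\lambda$,
$$\chi=\lambda(1-\lambda)(t_1-t_2)(\bar\omega_1-\bar\omega_2).$$
So each point of $\Omega$ comes from exactly one such measure on $\mathbb T\times\mathbb R$ with $t_1<t_2$. The values $\omega_1,\omega_2$ are the ends of the chord through $\beta$ in the direction $\bar\chi$. This correspondence is a homeomorphism between open sets.

Every $y\in N$ lying over $\Omega$ is a chord point. Indeed, $y$ lies on a segment with ends in $\partial N_\beta$ along which $\chi$ is constant, and both ends are chord points with the same two values. Consequently,

$(**)$ a point of $\Omega$ belongs to $\widetilde N$ if and only if both of its atoms belong to $S$.

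Fix $y\in\operatorname{ri}N$ over $\Omega$. By $(**)$, its atoms are interior points of $S$. Let $W_k$ be the fibre of $E_N$ over $\omega_k$. The points of $N_\beta$ at which $\chi$ has the same argument as at $y$ all lie in $\lambda m(W_1)+(1-\lambda)m(W_2)$. Hence
$$\dim W_1+\dim W_2\ge\dim V_0+\dim V_1-1.$$
But $\operatorname{dir}W_k\subset V_0\cap\omega_kV_1$. So for some $k$, $\operatorname{dir}W_k$ equals $V_0$ or $\omega_kV_1$, and therefore spans $Z$. Replacing $t$ by $-t$ if necessary, assume $k=1$.

For $\omega'$ near $\omega_2$, let $t'$ be maximal with $(\omega',t')\in S$. Then $t'>t_1$. By $(**)$, the atoms $(\omega_1,t_1)$ and $(\omega',t')$, with the same weights as before, give a boundary point of $\widetilde N$. A supporting functional there is a nonzero function $p(\omega)+tq(\omega)$ which is nonnegative on $S$ and vanishes at both atoms. Here $p,q$ are real trigonometric polynomials of degree at most one.

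Because $(\omega_1,t_1)$ is interior to $S$, both $p$ and $q$ have a double zero at $\omega_1$. So the function is a positive multiple of $(t'-t)|\omega-\omega_1|^2$. It follows that $t'$ is the maximum of $t$ on $E_N\setminus W_1$, and so does not depend on $\omega'$. The function therefore exposes a proper face of $N$ which contains $m(W_1)$ and has infinitely many values. This contradicts $(*)$. Thus $V_0=Z$, and by symmetry $V_1=Z$.

*Step 4.* We are left with $\dim F_0=\dim F_1=2n-2$. By Lemma 4.5 we need only exclude $M=P$. In that case take $y_0\in\partial F_{0,\beta}$. By $(*)$, the infinite set $\{y_0\}\times F_{1,\beta}$ lies in a face with two values. So some fibre contains two points, and $M\neq P$ after all. ∎

**Proof of Proposition 4.3:** For $0\ne p\in X^*$, write $L_p=\{x\in B_X:p(x)=\|p\|\}$.

*Step 1: two families of functionals.* For each $k$, consider the compact set of tuples $(f,f',x_1,x_2,x_3)$, where the $x_i\in E(f,f')$ have values at mutual distance at least $1/k$. By Baire's theorem, for some $k$ the corresponding planes form a set with nonempty interior. Fix $\delta$ small in terms of $k$, and then $\varepsilon$ small in terms of $k$ and $\delta$.

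Cover the tuples by finitely many closed sets of diameter $\varepsilon$. This gives a tuple $(f_0,f_1,e_1,e_2,e_3)$ and a neighbourhood $\mathcal O$ of $\operatorname{span}\{f_0,f_1\}$ such that every plane in $\mathcal O$ comes from a tuple within $\varepsilon$ of this one. Let $\beta$ be the centroid of the three numbers $f_1(e_i)$.

Call $p\in X^*$ *special* if $|p|$ attains its norm at points within $\delta$ of each $e_i$. Suppose that $p$ is special, $\|p-f_0\|\le\delta$ and $\|g-f_1\|\le\delta$. Then $g(L_p)$ contains three points close to the $f_1(e_i)$, and so has $\beta$ in its interior. Therefore
$$\|p+\gamma g\|>\|p\|+\operatorname{Re}(\gamma\beta)\qquad(0\ne\gamma\in\mathbb C).\tag{4.1}$$
In particular, $p+\mathbb Cg$ contains no other special point within $\delta$ of $f_0$. The same holds with $f_0$ and $f_1$ interchanged and $\bar\beta$ in place of $\beta$.

Let $H$ be a complement of $\operatorname{span}\{f_0,f_1\}$ in $X^*$. For small $h\in H$, the rich pair in $\operatorname{span}\{f_0+h,f_1\}$ supplies a special point $p(h)=f_0+h+\gamma(h)f_1$ near $f_0$. By (4.1), $\gamma(h)$ is the unique minimizer in
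$$\Phi(h)=\min_\gamma\big(\|f_0+h+\gamma f_1\|-\operatorname{Re}(\gamma\beta)\big).$$
So $\gamma$ is continuous and $\gamma(0)=0$. Let $\Sigma$ be the set of functionals $p(h)/\|p(h)\|$, with $h$ in a small open ball. It is homeomorphic to that ball, and its members are pairwise independent. Define $\Sigma'$ near $f_1$ in the same way.

If $f\in\Sigma$ and $f'\in\Sigma'$, their span belongs to $\mathcal O$. By the uniqueness following (4.1), its given rich pair is $(f,f')$, up to scalars. Thus **every** $(f,f')\in\Sigma\times\Sigma'$ is rich, and $E(f,f')$ has points near each $e_i$.

The function $\Phi$ is convex. Each $x\in L_{p(h)}$ with $f_1(x)=\beta$ defines a subgradient $h'\mapsto\operatorname{Re}h'(x)$ at $h$, and distinct $x$ define distinct subgradients. So where $\Phi$ is differentiable there is only one such $x$. As $\beta$ is interior to $f_1(L_{p(h)})$, this means $\dim L_{p(h)}=2$. We obtain dense $G_\delta$ sets $G\subset\Sigma$ and $G'\subset\Sigma'$ on which $\dim L_f=2$.

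*Step 2: these two-dimensional faces span $X$, and so $n=3$.* Let $f'\in G'$ and suppose that a nonzero $v\in X^*$ vanishes on $L_{f'}$. Fix $f\in\Sigma$. For small $\zeta\in\mathbb C$, the given rich pair in $\operatorname{span}\{f+\zeta v,f'\}$ consists, up to scalars, of $f'$ and some $\tilde f=f+\zeta v+\gamma f'$.

Both $|f|$ and $|\tilde f|$ attain their norms at points of $\mathbb TL_{f'}$ near each $e_i$. So (4.1), with $g=f'$, holds at $f$ and at $\tilde f$ for the seminorm $\max_{L_{f'}}|\cdot|$. This seminorm does not see $v$, so $\gamma=0$. Consequently $\|f+\zeta v\|=1$ for all small $\zeta$.

On the other hand, the form $\frac12(|f|^2+|f'|^2)$ on $X$ has three contact points $x_1,x_2,x_3\in E(f,f')$ with distinct values. By Lemma 2.1(b) for $X^*$, we have $f\in E_N$ for a two-valued face $N$ belonging to the pair $(x_1,x_2)$. This contradicts Lemma 2.2. The argument for $G$ is the same.

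*Step 3: corners.* Let $(f,f')\in G\times G'$. Take $x_i\in E(f,f')$ near $e_i$, with values $\omega_i$. These vectors form a basis of $X$. The faces $L_f$ and $L_{f'}$ lie in the real affine hulls of the $x_i$ and of the $\bar\omega_ix_i$, respectively.

If $x=\sum\lambda_ix_i\in E(f,f')$, it follows that $\omega(x)=\pm\omega_i$ whenever $\lambda_i\ne0$. So $x$ lies on the line through two of the $x_i$, and $|\omega(x)|=1$ makes it one of them. Thus $E(f,f')=\{x_1,x_2,x_3\}$. By compactness, the $x_i$ depend continuously on $(f,f')\in G\times G'$.

A *corner* of a two-dimensional convex set is a point with more than one supporting line. We claim that at least one of the following holds:

- (i) two of the $x_i$ are corners of $L_f$;
- (ii) two of the $\bar\omega_ix_i$ are corners of $L_{f'}$;
- (iii) the triangle $\omega_1\omega_2\omega_3$ is equilateral.

In barycentric coordinates on $L_f$, a functional $g$ with $g(x_i)=\zeta_i$ satisfies
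$$1-|g|^2=\sum_{i<j}\lambda_i\lambda_j|\zeta_i-\zeta_j|^2+\sum_i\lambda_i(1-|\zeta_i|^2).$$
Take $g=g_k$ from Lemma 2.6, applied to the uniform measure on the $x_i$, and put $\rho_k^2=\sum_{i<j}|\zeta_i-\zeta_j|^2$. Since $|g_k(z)|\le C\rho_k$, we have $1-|\zeta_i|^2=o(\rho_k^2)$. Passing to a subsequence gives
$$\sum_{i<j}c_{ij}\lambda_i\lambda_j\ge0\ \text{ on }L_f,\qquad c_{ij}=\lim|\zeta_i-\zeta_j|^2/\rho_k^2.$$
Taking $g=f'$ gives the same inequality with coefficients $|\omega_i-\omega_j|^2$. At $x_3$, such an inequality implies $c_{13}\lambda_1+c_{23}\lambda_2\ge0$ on $L_f$, and similarly at $x_1$ and $x_2$. So (i) holds unless the two triples of coefficients are proportional.

If they are proportional, the triangles $(\zeta_i)$ are asymptotically similar to $(\omega_i)$. Their vertices are within $o(\rho_k^2)$ of $\mathbb T$, so they cannot shrink to a point. A limiting triangle is then inscribed in $\mathbb T$ and congruent to $(\omega_i)$. That is, it is a scalar multiple of $(\omega_i)$ or of $(\bar\omega_i)$.

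If (ii) also fails, the same argument on $L_{f'}$ shows that this triangle is a multiple of $(1,1,1)$ or of $(\omega_i^2)$. The only common possibility is $\omega_1^3=\omega_2^3=\omega_3^3$, which is (iii). This proves the claim.

In case (iii), the ellipse $|f'|\le1$ has least area among those containing $x_1,x_2,x_3$. It is therefore the unique ellipse of least area containing $L_f$. For a given $f$ this leaves at most two choices of $f'$. So (iii) defines a closed nowhere dense subset of $G\times G'$.

*Step 4: three fixed vectors.* We next prove:

$(\dagger)$ There are three independent unit vectors on which all functionals in some nonempty open subset of $\Sigma$ or $\Sigma'$ are unimodular.

By Step 3 and symmetry, we may assume that $x_1$ and $x_2$ are corners of $L_f$ for a nonmeagre set of pairs. This set is Borel. By the Kuratowski–Ulam theorem [K], its section is nonmeagre for a nonmeagre set of $f$. Each $L_f$ has only countably many corners. So for each of these $f$, the vectors $x_1,x_2$ are constant as $f'$ ranges over some member of a fixed countable base of $G'$.

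For a given member of the base, this constancy is a closed condition on $f\in G$. Hence we may shrink $\Sigma$ and $\Sigma'$ to smaller discs on which $x_1,x_2$ depend only on $f$.

Suppose that one of them, say $x_1$, takes two non-proportional values $x_1(f)$ and $x_1(\tilde f)$. For every $f'\in G'$, unimodular multiples of $x_1(f)$, $x_1(\tilde f)$ and $x_2(f)$ are distinct points of $L_{f'}$. Each lies on an ellipse enclosing $L_{f'}$, so they are extreme points and are not collinear. They are therefore independent, and $(\dagger)$ follows by continuity.

Otherwise $x_1,x_2$ are fixed up to scalars, and we fix representatives. Shrinking again, assume that $x_3$ stays close to a fixed vector $e$, where $x_1,x_2,e$ is a basis. Normalize each $g\in\Sigma\cup\Sigma'$ by $g(x_1)=1$, and use the coordinates $\omega=g(x_2)\in\mathbb T$ and $w=g(e)$. Up to a unimodular scalar,
$$x_3=(e-ax_1-bx_2)/\rho,$$
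where $\rho>0$ and $(a,b,\rho)$ is close to $(0,0,1)$. For $f\in G$, put $u=f(x_3)$ and $v=u\bar\omega$. Then $w=u(r+i\sigma+i\tau)$, where
$$r=\rho+\operatorname{Re}(\bar ua)+\operatorname{Re}(\bar vb),\qquad\sigma=\operatorname{Im}(\bar ua),\qquad\tau=\operatorname{Im}(\bar vb).\tag{4.2}$$

The real span of $L_f$ has basis $x_1$, $\bar\omega x_2$, $\bar ue-i\sigma x_1-i\tau\bar\omega x_2$. It determines $u$ up to sign, and the sign is fixed because $u$ is close to $w$. Hence $u,v,r,\sigma,\tau$ depend on $f$ alone. The corresponding quantities for $f'$, which we mark with primes, depend on $f'$ alone. They satisfy (4.2) with the same $a,b,\rho$.

To apply Lemma 5.2 we must check that $(u,v)$, or equivalently $(\omega,u)$, satisfies no nontrivial polynomial equation on $G$. Suppose it does. By taking limits, we can attach to every $f\in\Sigma$ a unit vector $x_3$ of the above form such that $u=f(x_3)\in\mathbb T$ and $(\omega,u)$ satisfies the equation.

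Every $g\in\Sigma$ with $g(x_2)=\omega$ has $|g(e)-a-b\omega|\le\rho$. So $f$ is the unique maximizer of $\operatorname{Re}(\bar ug(e))$ among these $g$, and is determined by $(\omega,u)$. Thus all but finitely many level sets of $\omega$ on $\Sigma$ are finite. But $\omega$ is not constant on the disc $\Sigma$: if it were, $w(\Sigma)$ would be open by invariance of domain and could contain no maximizer. So infinitely many level sets separate $\Sigma$, and these are infinite. This contradiction proves the assertion for $G$, and likewise for $G'$.

Lemma 5.2 now gives a vector $x_*=e-Cx_1-Bx_2$ with
$$f(x_*)=Du\quad(f\in G),\qquad f'(x_*)=D'u'\quad(f'\in G').$$
Here $DD'\ne0$, since $\omega$ is not injective on either disc. By invariance of domain, $\Sigma$ is open in the torus
$$\{g:\ g(x_1)=|g(x_2)|=1,\ |g(x_*)|=|D|\},$$
and similarly for $\Sigma'$.

Write $x_3=a_1x_1+a_2x_2+x_*/\rho$. On the torus, $|g(x_3)|$ has a local maximum at $f$. So the nonzero numbers among $a_1$, $a_2\omega$, $Du$ have the same argument. The same is true of $a_1$, $a_2\omega'$, $D'u'$. Fix $f'$, and choose $f$ so that neither $Du/(D'u')$ nor $Dv/(D'v')$ is positive. This is possible because $(u,v)$ satisfies no polynomial equation. Then $a_1=a_2=0$, and $x_1,x_2,x_3$ satisfy $(\dagger)$.

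*Step 5: conclusion.* Use the vectors in $(\dagger)$ as a basis $x_1,x_2,x_3$. Then $B_{X^*}$ is contained in the polydisc $\Delta^3$. By invariance of domain, it contains a neighbourhood in $\mathbb T^3$ of some $f\in\mathbb T^3$. The convex hull of this neighbourhood contains a neighbourhood of $f$ in $\Delta^3$. So for some $s\in(0,1)$,
$$(1-s)|f(x)|+s|g(x)|\le1\qquad(x\in B_X,\ g\in\mathbb T^3).$$
It follows that $(1-s^2)|f(x)|^2+s^2|g(x)|^2\le1$. This is clear when $|g(x)|\le|f(x)|$, and otherwise it follows by squaring.

Suppose that the three ratios $g(x_i)/f(x_i)$ are distinct. By Lemma 2.1(b) for $X^*$, the plane $\operatorname{span}\{f,g\}$ is spanned by two norm one functionals which are unimodular on all three $x_i$. The only elements of this plane which are unimodular on the $x_i$ are multiples of $f$ and of $g$. So $\|g\|=1$. Such $g$ are dense in $\mathbb T^3$, and therefore $B_{X^*}=\Delta^3$. ∎

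This completes the proof of Theorem 4.1. On a space of dimension at most two, every operator has rank at most two. So Theorems 3.1 and 4.1 give:

**Corollary 4.6.** *A real or complex Banach space has the 2-summing property if and only if it has the 2-dimensional 2-summing property. Such a space has dimension at most three.*

## 5. Appendix

Here are the two computations used in section 4.

**Lemma 5.1.** *Let $p$ be a real trigonometric polynomial of degree at most one. Consider probabilities $\nu$ with at most two atoms on the set $\{(\theta,t):t\cos\theta=p(\theta)\}$. Prescribe $\int e^{i\theta}d\nu$, with nonzero real part. Then the moments*
$$U=\int t(1-\sin\theta)\,d\nu,\qquad V=\int t(1+\sin\theta)\,d\nu$$
*satisfy an equation $(U-a)(V-b)=c$, with real $a,b,c$ independent of $\nu$.*

**Proof:** Put $\xi=\cos\frac\theta2-\sin\frac\theta2$ and $\eta=\cos\frac\theta2+\sin\frac\theta2$. Then $\xi^2=1-\sin\theta$, $\eta^2=1+\sin\theta$ and $\xi\eta=\cos\theta$. After adding a constant to $t$, we may write the relation as $t\xi\eta=A\xi^2+C\eta^2$. Therefore
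$$\begin{pmatrix}\xi\\ \eta\\ t\eta-A\xi\end{pmatrix}\begin{pmatrix}\xi&\eta&t\xi-C\eta\end{pmatrix}=\begin{pmatrix}\xi^2&\xi\eta&t\xi^2-C\xi\eta\\ \xi\eta&\eta^2&A\xi^2\\ C\eta^2&t\eta^2-A\xi\eta&AC\xi\eta\end{pmatrix}.$$
The integral of this matrix has rank at most two. Its determinant is $UV\int\cos\theta\,d\nu$ plus a fixed affine function of $(U,V)$. ∎

**Lemma 5.2.** *Let $u,v\in\mathbb T$ and $r,\sigma,\tau\in\mathbb R$ be attached to each element of two sets $G$ and $G'$. Suppose that on neither set does $(u,v)$ satisfy a nontrivial polynomial equation. Suppose also that any $f\in G$ and $f'\in G'$ satisfy (4.2) with common $a,b,\rho$. Then there are constants $B,C,D,D'$ such that $w=u(r+i\sigma+i\tau)$ satisfies*
$$w=C+Bu/v+Du\ \text{ on }G,\qquad w=C+Bu/v+D'u\ \text{ on }G'.$$

**Proof:** Attach to each element $f$ the polynomial
$$\Psi_f(U,V)=r(u+U)(v+V)+i\sigma(u-U)(v+V)+i\tau(u+U)(v-V).$$
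By (4.2), this equals
$$\rho(u+U)(v+V)+(a+uU\bar a)(v+V)+(u+U)(b+vV\bar b).$$
Hence $\Psi_f(u',v')=\Psi_{f'}(u,v)$ for all $f\in G$ and $f'\in G'$.

Choose four elements of $G'$ whose vectors $(1,u',v',u'v')$ are independent. Interpolation gives a fixed polynomial $R$, of degree at most one in each variable, such that
$$\Psi_f(U,V)=R(u,v,U,V)\qquad(f\in G).$$
Since $(u,v)$ satisfies no polynomial equation on $G$, we also get $\Psi_{f'}(U,V)=R(U,V,u',v')$ for $f'\in G'$.

For the same reason, $\Psi_f(-u,-v)=0$ implies that $R(u,v,-u,-v)$ vanishes identically. So $R$ has no constant term, and its linear part is $B(u+U)+C(v+V)$ for some $B,C$. Finally $\Psi_f(0,0)=wv$. This gives $wv=Bu+Cv+Duv$ on $G$, and the same formula with some $D'$ on $G'$. ∎

## References

[AFJS] A. Arias, T. Figiel, W. B. Johnson and G. Schechtman, *Banach spaces with the 2-summing property*, Trans. Amer. Math. Soc. 347 (1995), 3835–3857. Numbering follows arXiv:math/9403206.

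[BM] B. Bagchi and G. Misra, *Contractive homomorphisms and tensor product norms*, Integral Equations Operator Theory 21 (1995), 255–269.

[GMMR1] R. Gupta, A. Mal, G. Misra and S. K. Ray, *Extreme points, positive Grothendieck constants and tensor product norms*, arXiv:2607.08441.

[GMMR2] R. Gupta, A. Mal, G. Misra and S. K. Ray, *A two-dimensional subspace of $\ell_\infty^3$ has a unique operator space structure if and only if it is isometric to $\ell_\infty^2$*, arXiv:2610.26738.

[K] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[Pa] V. I. Paulsen, *Representations of function algebras, abstract operator spaces, and Banach space geometry*, J. Funct. Anal. 109 (1992), 113–129.

[Pi] G. Pisier, *Introduction to Operator Space Theory*, Cambridge University Press, 2003.

[R1] S. K. Ray, *Contractivity vs. complete contractivity via property P*, arXiv:1701.02474.

[R2] S. K. Ray, *Unique operator space structures on a family of two dimensional Banach spaces*, arXiv:2610.04608.

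[Ro] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[T-J] N. Tomczak-Jaegermann, *Banach–Mazur Distances and Finite-Dimensional Operator Ideals*, Longman, 1989.
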